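\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{{\cal W}}
\newcommand{\R}{{\cal R}}
\newcommand{\ep}{\epsilon}
\newcommand{\head}[1]{\medskip\noindent{\it #1}\par\medskip}

\begin{document}

\title{Extremal $p$-point functions in superstring theory on
AdS$_3\times$S$^3\times$T$^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study sphere amplitudes with an arbitrary number $p$ of chiral primary
states in type IIB superstring theory on AdS$_3\times$S$^3\times$T$^4$.
We show that, in extremal configurations that conserve spectral flow, the
integrand is one component of a closed form on the space of worldsheet and
boundary positions. This allows us to integrate over the whole moduli space,
for two families of amplitudes, without expanding in conformal blocks. For
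every $p$ the result equals the extremal correlator of the symmetric product
orbifold, including its Hurwitz number and the contribution of multi-cycle
intermediate states.
\end{abstract}

\section{Introduction}

Correlators of chiral primaries provide exact tests of the duality between
string theory on AdS$_3\times$S$^3\times$T$^4$ and the D1-D5 conformal field
theory \cite{malda,gks}. Three-point functions and extremal $p$-point
functions are not renormalized \cite{dmpv}, so a worldsheet computation with
NS-NS flux can be compared with the symmetric product orbifold of T$^4$.

For three points the comparison is complete. Unflowed states were treated in
\cite{gk,dp} and their spectral flow images were constructed in \cite{gpr}.
Cardona and N\'u\~nez \cite{cn} matched flow conserving extremal three-point
functions with one unflowed operator, and the remaining cases were settled in
\cite{ikt}. Less is known for $p>3$. In the orbifold, Pakman, Rastelli and
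Razamat \cite{prr} computed extremal correlators for all $p$ and found Hurwitz
numbers (see also \cite{lt}). On the worldsheet, four-point functions have
been analyzed at small boundary cross-ratio, without spectral flow in
\cite{ck} and with it in \cite{bikt}, and the exchange of single-cycle states
was matched. A recursion in $p$ was derived from the worldsheet operator
product in \cite{kw}, up to a factor due to two-cycle states. These contribute
at leading order in extremal correlators but are not local on the worldsheet,
so one needs the complete moduli integral. Flowed bosonic correlators have
recently been reduced to unflowed ones \cite{pencils,mrs,ms}, proving a
conjecture of \cite{de}. The unflowed correlators are not elementary, however,
and to our knowledge that integral has not been evaluated.

Our purpose is to evaluate it for every $p$. Let $n_0,\dots,n_{p-2}$ be the
cycle lengths of the chiral operators and $n_\infty$ that of the antichiral
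one. For unit normalized NS-NS operators we obtain
\begin{equation}\label{main}
\mathbb A_p=g^{\,p-2}\,
\frac{n_\infty^{\,p-3/2}}{\sqrt{n_0n_1\cdots n_{p-2}}}\,,
\end{equation}
where $g$ is the coupling that appears at $p=3$. We also find the amplitudes
with two R-R states. Both agree with \cite{prr}. The moduli integral is
defined as usual, by first integrating by parts to a form with logarithmic
poles. We prove that it converges at every level $k\geq2$ for unflowed states.
For arbitrary conserved spectral flow we prove convergence at large enough
$k$, with the ratios of the spins to $k$ fixed. This is an open set of spins
and levels, and the other flowed amplitudes are defined from it by analytic
continuation.

The method combines descent equations, as in topological sigma models
\cite{witten}, with a standard device of equivariant localization \cite{bgv}.
That a topological formulation of the worldsheet such as \cite{rw} might
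simplify extremal correlators was suggested in \cite{prr}. Here we work
directly in the untwisted RNS theory.

Section 2 fixes the notation and states the known results that we use. In
section 3 the chiral vertex operators are promoted to differential forms. In
section 4 we compute the amplitudes and compare them with the orbifold.
Conclusions are drawn in section 5, and the estimates at the boundary of
moduli space are proved in the Appendix.

\section{Notations}

\head{2.1 The superstring on AdS$_3\times$S$^3\times$T$^4$}

The worldsheet theory \cite{gks,kll} contains bosonic currents $j^a$ and $k^a$
of SL(2,$\mathbb R$)$_{k+2}$ and SU(2)$_{k-2}$, free fermions $\psi^a,\chi^a$,
and total currents $J^a,K^a$ of level $k$. We usually display only the
holomorphic sector. In terms of the null fermions $\zeta=\chi^3-\psi^3$ and
$\zeta'=\chi^3+\psi^3$, the supercurrent is
\begin{equation}\label{G}
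G=\frac1k\Big[\psi^+j^-+\psi^-j^++\chi^+k^-+\chi^-k^+
+\zeta\,(K^3+J^3)+\zeta'(K^3-J^3)\Big]+G_{{\rm T}^4}\,.
\end{equation}
The zero mode $J_0^+$ translates the boundary coordinate $x$, and
\begin{equation}\label{alg}
G_{-1/2}^2=L_{-1}\,,\qquad \{G_{-1/2},\psi^+_{1/2}\}=J_0^+\,,\qquad
[L_{-1},\psi^+_{1/2}]=[J_0^+,\psi^+_{1/2}]=0\,.
\end{equation}

Chiral states are built on the product $\Phi_hV_j$ of a lowest weight state of
SL(2,$\mathbb R$) and a highest weight state of SU(2), with $h=j+1$ and
$0\leq 2j\leq k-2$. Its image $|h,w\rangle$ under $w\geq0$ units of spectral
flow in both factors is annihilated by $j^+_s,k^-_s$ for $s>w$, by
$j^-_s,k^+_s$ for $s\geq-w$, and by $j^3_s,k^3_s$ for $s>0$. We set
\begin{equation}
n=2j+1+kw\,.
\end{equation}
The NS state of interest is, in the $-1$ picture \cite{gpr,cn},
\begin{equation}
|\W\rangle=\psi^-_{-w-\frac12}\cdots\psi^-_{-\frac12}\;
\chi^+_{-w+\frac12}\cdots\chi^+_{-\frac12}\,|h,w\rangle\,,\qquad
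J^3_0=K^3_0=\tfrac{n-1}2\,.
\end{equation}
In the R sector one applies
$\psi^-_{-w}\cdots\psi^-_{-1}\chi^+_{-w}\cdots\chi^+_{-1}$ to a ground state
annihilated by $\psi_0^-$ and $\chi_0^+$, which gives $J_0^3=K_0^3=n/2$. Apart
from a T$^4$ spin field there are two such states, $|\widetilde\R\rangle$,
annihilated by $\zeta_0'$, and $|\R\rangle=\zeta_0|\widetilde\R\rangle$. From
(\ref{G}),
\begin{equation}\label{G0}
G_0|\R\rangle=0\,,\qquad
G_0|\widetilde\R\rangle=\frac nk\,\zeta_0|\widetilde\R\rangle\,.
\end{equation}
The chiral primary is thus $\R$ in the $-\frac12$ picture and
$\frac kn\widetilde\R$ in the $-\frac32$ picture.

Throughout, $r=p-2\geq1$. The chiral operators are labelled $i=0,\dots,r$, with
$x_0=z_0=0$, and the antichiral one sits at $x=z=\infty$. We consider extremal
amplitudes that conserve spectral flow,
\begin{equation}\label{ext}
j_\infty=\sum_{i=0}^r j_i\,,\qquad w_\infty=\sum_{i=0}^r w_i\,,
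\qquad\text{so that}\qquad n_\infty-1=\sum_{i=0}^r(n_i-1)\,.
\end{equation}
Forms on $\mathbb C^r\setminus\{0\}$ that are invariant under complex
rescalings will always be integrated per unit of $\log\|\cdot\|^2$. We write
$z_{il}=z_i-z_l$ and $d^2z=\frac i2dz\,d\bar z$.

\head{$\bullet$ The unflowed correlator}

The SU(2) correlator of highest weight states is
$\prod_{i<l}|z_{il}|^{4j_ij_l/k}$. The bosonic unflowed correlator is therefore
\begin{equation}
\rho(\xi,z)=F(\xi,z)\prod_{i<l}|z_{il}|^{4j_ij_l/k}\,,\qquad
F=\Big\langle\Phi_{h_\infty}(\infty,\infty)
\prod_{i=0}^r\Phi_{h_i}(\xi_i,z_i)\Big\rangle\,,
\end{equation}
where $\xi_i$ are boundary positions and $\xi_0=0$. It has degree $(-r,-r)$ in
$\xi$. For a smooth function $\varphi$ with $\varphi(\lambda\xi)=\varphi(\xi)$
we define $\E[\varphi]=\int d^{2r}\xi\,\rho\,\varphi$. We need two standard
properties of the model.

The first is the Knizhnik-Zamolodchikov (KZ) equation \cite{teschner}. With
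$\partial$ the holomorphic exterior derivative, an integration by parts in
$\xi$ turns it into
\begin{gather}
\partial\,\E[\varphi]=\E[\nabla\varphi]\,,\qquad
\nabla=\sum_i dz_i\,\partial_{z_i}+\frac1k\sum_{i<l}d\log z_{il}\;L_{il}\,,
\qquad\nabla^2=0\,,\label{KZ}\\
L_{il}=\xi_{il}^2\,\partial_{\xi_i}\partial_{\xi_l}
+2\xi_{il}\,(j_l\partial_{\xi_i}-j_i\partial_{\xi_l})\,,\nonumber
\end{gather}
and its conjugate. The $L_{il}$ act on functions of the differences $\xi_{il}$.

The second is the path integral representation \cite{gaw,hs}, which was given
a probabilistic construction in \cite{gkr}. In first order variables
$\Phi_h(\xi)=e^{2j\phi/\sqrt k}\delta^2(\gamma-\xi)$, the operator at infinity
is proportional to $e^{-2h_\infty\phi/\sqrt k}$, and the interaction is
$\beta\bar\beta e^{-2\phi/\sqrt k}$. After a Fourier transform in $\xi$, the
integral over $\gamma$ sets $\beta(v)=\sum_i\mu_i/(v-z_i)$ with
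$\sum_i\mu_i=0$. The zero mode $t=e^{-2\phi_0/\sqrt k}$ has the measure
$t^{j_\infty-\sum j_i}dt/t$, and the contractions among the vertex operators
cancel the SU(2) factor. Hence the Fourier transform of $\rho$ at $\xi\ne0$ is
represented by the average over $\phi$ of
$\int\frac{dt}t\,e^{-t\,C(\mu)}$, with
\begin{equation}\label{cov}
C(\mu)=\int M(d^2v)\,\prod_{i=0}^r|v-z_i|^{4j_i/k}\,
\Big|\sum_{i=0}^r\frac{\mu_i}{v-z_i}\Big|^2\,,\qquad
M(d^2v)=\,:\!e^{-2\phi(v)/\sqrt k}\!:d^2v\,.
\end{equation}
Here $\phi$ is a free field with zero mean on the unit circle. In other words
$\E$ is a probability average: given $\phi$, the vector $\xi$ is a centered
complex Gaussian with covariance $C$. We normalize the antichiral operator so
that $\E[1]=1$ and return to the normalization in section 4.

\head{2.2 The symmetric product orbifold}

The states $\W$ and $\R$, taken in both chiralities, correspond to the chiral
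twist fields ${\cal O}^{--}_n$ and ${\cal O}^{a\bar a}_n$ of
Sym$^{\rm N}$(T$^4$) \cite{dp,gpr}. When
$n_\infty-1=\sum_i(n_i-1)$ their correlators at large N are \cite{prr}
\begin{align}
\Big\langle{\cal O}^{--\,\dagger}_{n_\infty}
\prod_{i=0}^r{\cal O}^{--}_{n_i}\Big\rangle
&={\rm N}^{1-\frac p2}\;n_\infty^{\,p-3}\;
\frac{n_\infty^2}{\sqrt{n_0\cdots n_r\,n_\infty}}\,,\label{orb1}\\
\Big\langle{\cal O}^{b\bar b\,\dagger}_{n_\infty}
\prod_{i=1}^r{\cal O}^{--}_{n_i}\;{\cal O}^{a\bar a}_{n_0}\Big\rangle
&={\rm N}^{1-\frac p2}\;n_\infty^{\,p-3}\;
\frac{n_0\,n_\infty}{\sqrt{n_0\cdots n_r\,n_\infty}}\;
\delta^{ab}\delta^{\bar a\bar b}\,.\label{orb2}
\end{align}
The factor $n_\infty^{\,p-3}$ is the Hurwitz number that counts polynomial
coverings with the given branching.

\section{Vertex operators as differential forms}

In this section we show that the string integrand is part of a closed form in
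the variables $(x_i,z_i)$.

\head{3.1 NS sector}

Using (\ref{G}) and the annihilation conditions on $|h,w\rangle$, the picture
$0$ operator is found to be \cite{gpr}
\begin{equation}\label{pic0}
G_{-1/2}|\W\rangle=\frac1k\Big[\psi^+_{w+\frac12}\,j^-_{-w-1}
+\chi^+_{-w-\frac12}\,k^-_w+(n-1)\,\zeta_{-\frac12}\Big]|\W\rangle\,.
\end{equation}
Let $dx$ and $dz$ anticommute with the worldsheet fermions, and define
\begin{equation}\label{O}
\mathbb O(x,z)=e^{xJ_0^+}\,(1+dx\,\psi^+_{1/2})\,(1+dz\,G_{-1/2})\,\W(z)\,,
\end{equation}
where the modes act on the operator at $z$. If $\iota_{\partial_z}$ denotes
contraction, (\ref{alg}) gives
\begin{equation}\label{descent}
G_{-1/2}\,\mathbb O=(\iota_{\partial_z}-\partial)\,\mathbb O\,,\qquad
\partial=dz\,\partial_z+dx\,\partial_x\,.
\end{equation}
Let $\Omega_s$ be the part of degree $s$ of
$\langle\W_\infty|\prod_{i=0}^r\mathbb O_i\rangle$. Since
$\langle\W_\infty|G_{-1/2}=0$, pulling the contour of $G$ to infinity yields
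\begin{equation}\label{ward}
\partial\Omega_s=\sum_i\iota_{\partial_{z_i}}\Omega_{s+2}\,.
\end{equation}

The right hand side is controlled by a selection rule. Assign charge $q=1$ to
$\psi^-,\chi^-,\zeta'$ and $q=-1$ to $\psi^+,\chi^+,\zeta$. Free fermion
correlators conserve $q$. The state $\W$ has $q=1$ and the state (\ref{pic0})
has $q=0$. The mode $\psi^+_{1/2}$ lowers $q$ by one. The generator $J_0^+$
never raises it, because its fermionic part is proportional to
$\psi^+(\zeta'-\zeta)$. The part of degree $s$ of $\prod_i\mathbb O_i$
therefore has $q\leq r+1-s$, whereas $\langle\W_\infty|$ requires $q=1$. It
follows that $\Omega_s=0$ for $s>r$, and (\ref{ward}) gives
\begin{equation}\label{closed}
\partial\Omega_r=0\,.
\end{equation}

We now set $x_0=z_0=0$, include the antiholomorphic sector, and call $\Omega$
the resulting closed $(r,r)$-form. Its component along
$\prod_i dz_i\,d\bar z_i$ has $r$ operators in picture $0$ and two in picture
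$-1$. This is the string integrand.

\head{3.2 Ramond sector}

Now take $|\R_0\rangle$ and $\langle\widetilde\R_\infty|$ as the states at $0$
and $\infty$, and insert $\mathbb O_1,\dots,\mathbb O_r$, defined by (\ref{O})
in the cylinder coordinate $\log z$. In that coordinate $G_0$ acts on each
insertion as in (\ref{descent}). The two external states have a nonzero
overlap of their fermionic parts, so the selection rule again limits the form
degree to $r$.

The Ward identity of $G_0$ has one additional term, from the state at
infinity. By (\ref{G0}) it contains $\langle\widetilde\R_\infty|\zeta_0$. This
bra requires one more unit of $q$, so the term has degree at most $r-1$. The
part of degree $r+1$ of the identity is then (\ref{closed}) again. We obtain a
closed form $\Omega^{\rm R}$ that contains the integrand in pictures
$(-\frac32,0,\dots,0,-\frac12)$.

\section{Extremal $p$-point functions of chiral states}

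\head{4.1 NS amplitudes}

Omitting the normalization of the sphere, the amplitude is
\begin{equation}\label{amp}
{\cal A}_p(x)=\int\prod_{i=2}^rd^2z_i\;
\Big\langle\W_\infty\Big|\prod_{i=1}^r
\big(G_{-1/2}\bar G_{-1/2}\W_i\big)(x_i,z_i)\Big|\W_0\Big\rangle
\bigg|_{z_1=1}\,.
\end{equation}
It is invariant under rescalings of $x$. We first express $\Omega$ in terms of
$\rho$, then bring it to logarithmic form, and finally integrate it.

\head{$\bullet$ Removing the spectral flow}

Let $Q(v)=\prod_i(v-z_i)^{w_i}$. Given $\xi$, define a polynomial $P$ and
points $x_i$ by
\begin{equation}\label{Lambda}
P'(v)=-Q(v)\sum_i\frac{w_i\,\xi_i}{v-z_i}\,,\qquad
x_i=P(z_i)+Q(z_i)\,\xi_i\,,\qquad x_0=0\,.
\end{equation}
Then $\deg P\leq w_\infty$ and $P+\xi_iQ=x_i+O((v-z_i)^{w_i+1})$. The relation
between $x$ and $\xi$ is linear, $x=\Lambda(z)\xi$, and the entries of
$\Lambda$ are homogeneous polynomials of degree $w_\infty$ in $z$.

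The charge $\oint Pj^+$ annihilates the state at infinity. We may therefore
apply $\exp(-\oint Pj^+)$ to all the other operators. This turns the flowed
operator $\Phi^{w_i}_{h_i}(x_i)$ into
$\exp(y_i\,j^+_{w_i})\Phi^{w_i}_{h_i}(0)$, with
$y_i=\xi_i\prod_{l\neq i}z_{il}^{w_l}$, which is the spectral flow image of
$\Phi_{h_i}(y_i)$. A flow conserving correlator in the $m$ basis is the
unflowed one multiplied by
$\prod_{i<l}z_{il}^{-w_im_l-w_lm_i-\frac{k+2}2w_iw_l}$ and its conjugate
\cite{ribault,cn}. The dependence of this factor on $m_i-h_i$ rescales $y_i$
to $\xi_i$, and so
\begin{equation}\label{deflow}
\Big\langle\Phi^{w_\infty}_{h_\infty}(\infty,\infty)
\prod_i\Phi^{w_i}_{h_i}(x_i,z_i)\Big\rangle
=\prod_{i<l}|z_{il}|^{-2w_ih_l-2w_lh_i-(k+2)w_iw_l}\,F(\xi,z)\,.
\end{equation}
This is a simple case of the reductions in \cite{pencils,mrs,ms}.

We also need $\det\Lambda$. Up to a sign, the functionals $P(0)$ and
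$P^{(s)}(z_i)/s!$, $1\leq s\leq w_i$, on polynomials of degree at most
$w_\infty$ have determinant
\begin{equation}
{\cal V}=\frac{w_\infty!}{\prod_iw_i!}\prod_{i<l}z_{il}^{w_iw_l}\,,
\end{equation}
since they reduce to a confluent Vandermonde determinant for $P'$. Consider the
map that sends an arbitrary pair $(P,\xi)$, modulo $(Q,-1,\dots,-1)$, to the
Taylor coefficients of $P+\xi_iQ$ at $z_i$ of orders $0,\dots,w_i$. In the
gauge $\deg P<w_\infty$ it is block triangular, with determinant
$\prod_{i<l}z_{il}^{w_iw_l+w_i+w_l}$. In the gauge $\xi_0=0$, eliminating $P$
gives ${\cal V}\det\Lambda$. As $Q$ is monic the two agree up to a sign, and
\begin{equation}\label{det}
\det\Lambda=\pm\frac{\prod_iw_i!}{w_\infty!}\prod_{i<l}z_{il}^{w_i+w_l}\,.
\end{equation}

We can now compute the component of $\Omega$ along $\prod_idx_i\,d\bar x_i$.
In it $\psi^+_{1/2}$ has removed $\psi^-_{-1/2}$ from each operator with
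$i\geq1$. The remaining $w_\infty+1$ fermions $\psi$ must all contract with the
state at infinity, which gives ${\cal V}$. The fermions $\chi$ give
$\prod z_{il}^{w_iw_l}$, and the flow of the SU(2) bosons gives
$\prod z_{il}^{w_ij_l+w_lj_i+\frac{k-2}2w_iw_l}$. Multiplying by
(\ref{deflow}) and using (\ref{det}), we find
\begin{equation}\label{top}
\Omega=\frac{\rho(\xi,z)}{|\det\Lambda|^2}\,d^{2r}x+\cdots
=\rho(\xi,z)\,d^{2r}\xi+\cdots\,,
\end{equation}
where the omitted terms contain some $dz_i$ or $d\bar z_i$.

In those terms the second summand of (\ref{pic0}) does not contribute, because
$w_\infty=\sum w_i$ and the $\chi^\pm$ charge is conserved. The steps that led
to (\ref{deflow}) convert the modes $j^-_{-w-1}$ into current modes acting on
unflowed primaries, and the current Ward identities convert these into
derivatives. Every component of $\Omega$ is thus obtained from $\rho$ by a
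holomorphic and an antiholomorphic differential operator in $\xi$, with
coefficients polynomial in $\xi$ and rational in $z$. Moving the derivatives
onto a scale invariant test form $f$, we write
\begin{equation}\label{T}
\int_\xi\Omega\wedge f=\E[\,T\bar Tf\,]\,.
\end{equation}
The operator $T$ is linear over forms in $z$, replaces each $d\xi$ by a $dz$,
and commutes with the rescalings of $\xi$ and of $z$.

The derivation of (\ref{closed}) used only the chiral algebra. It remains valid
if $\rho$ is replaced, at a given $z$, by any function of the differences
$\xi_{il}$, with the $z$ derivatives computed from the KZ equation. It is
therefore an identity between operators. Together with (\ref{top}) it reads
\begin{equation}\label{chain}
\nabla T=T\partial\,,\qquad T1=1\,.
\end{equation}
Nothing else about $T$ will be needed.

If $f$ is a scale invariant form of top degree in $x$, pulled back by
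$x=\Lambda\xi$, then (\ref{T}) is the string integrand smeared with $f$. The
integral over the scale and the phase of $z$ produces a factor $\pi$, so
\begin{equation}\label{smear}
\pi\int_xf\,{\cal A}_p=\int_z\E[\,T\bar Tf\,]\,.
\end{equation}

\head{$\bullet$ Logarithmic form of the integrand}

Already in flat space, RNS integrands have non-integrable poles where picture
$0$ operators meet. They are removed by integrating by parts in each chirality
until only logarithmic poles remain, see for instance \cite{mss}. We define
(\ref{smear}) by the same procedure, which we now carry out.

Let ${\cal M}$ be a $\mathbb C[\xi]$-module of rational forms in $z$ with
coefficients polynomial in $\xi$, and suppose it is stable under $\nabla$. Let
${\cal D}({\cal M})$ consist of the operators
\begin{equation}
Uf=\sum_{\gamma,I}m_{\gamma I}\,\partial_\xi^\gamma\,\iota^If\,
\big|_{d\xi=0}\,,\qquad m_{\gamma I}\in{\cal M}\,,
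\end{equation}
that commute with both rescalings. The sum is finite and $\iota^I$ is a product
of the contractions $\iota_i$ with $\partial_{\xi_i}$. On ${\cal D}({\cal M})$
we have the differential $\delta U=\nabla U-(-1)^{|U|}U\partial$, and
\begin{equation}\label{acyc}
\delta U=0\,,\quad U1=0\qquad\Longrightarrow\qquad
U=\delta S\,,\quad S1=0\,,\quad S\in{\cal D}({\cal M})\,.
\end{equation}
To see this, note that the second term of $\delta$ replaces one $\iota_i$ by
$\partial_{\xi_i}$ in all possible ways. It is a Koszul differential. On terms
with $|\gamma|+|I|>0$ it has a contracting homotopy, given by the opposite
replacement divided by $|\gamma|+|I|$. The first term of $\delta$ raises the
degree in $dz$. Apply the homotopy to the part of $U$ of lowest degree in $dz$
and subtract $\delta$ of the result. The remainder satisfies the same
hypotheses and starts at a higher degree, so the process ends.

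Let ${\cal M}_{\log}$ be the module of polynomials in $\xi$ and in the forms
$d\log z_{il}$ with the following property. When the points of a proper subset
$A\subset\{0,\dots,r\}$ collide, the residue vanishes on the locus where the
$\xi_i$, $i\in A$, coincide. This module is stable under $\nabla$. Indeed, for
$i,l\in A$ the operator $L_{il}$ has a factor $\xi_{il}$. For $l\notin A$ only
the sum $\sum_{i\in A}L_{il}$ survives at the collision. It acts on the
variables of $A$ through their total SL(2) generators, which are tangent to
that locus. The module is also stable under the contraction $\iota_z$ with
$\sum z_i\partial_{z_i}$.

Let $U_0f=f|_{d\xi=0}$. Since $\nabla1=0$, (\ref{acyc}) applies to
$\delta U_0$. Subtracting the resulting primitive from $U_0$ we obtain
\begin{equation}
\Pi\in{\cal D}({\cal M}_{\log})\,,\qquad\nabla\Pi=\Pi\partial\,,\qquad\Pi1=1\,.
\end{equation}
Next apply (\ref{acyc}), with all rational forms allowed, to $T-\Pi$. By
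(\ref{chain}) we get $T-\Pi=\delta S$. The form $f$ in (\ref{smear}) is closed,
so (\ref{KZ}) shows that $\E[T\bar Tf]-\E[\Pi\bar\Pi f]$ is a total derivative
on moduli space. The logarithmic form of the amplitude is therefore
\begin{equation}\label{logamp}
\pi\int_xf\,{\cal A}_p=\int_z\E[\,\Pi\bar\Pi f\,]\,.
\end{equation}

\head{$\bullet$ Integration over moduli space}

Let ${\cal E}$ and $\iota_\xi$ be the Lie derivative and the contraction along
$\sum\xi_i\partial_{\xi_i}$. On functions of the differences, (\ref{KZ}) and
(\ref{ext}) give
\begin{equation}
\frac1k\sum_{i<l}L_{il}=\hat\nu\,{\cal E}\,,\qquad
\hat\nu=\frac{2j_\infty+1-{\cal E}}k\,.
\end{equation}
Introduce a formal parameter $u$. On forms invariant under rescalings of $z$,
both $\nabla-u\iota_z$ and $\partial-u\hat\nu\iota_\xi$ square to
$-u\hat\nu{\cal E}$. Hence
\begin{equation}
(\delta+u\delta')U=(\nabla-u\iota_z)U-(-1)^{|U|}U(\partial-u\hat\nu\iota_\xi)
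\end{equation}
is a differential on ${\cal D}({\cal M}_{\log})$. Starting from $\Pi_0=\Pi$ we
can solve $\delta\Pi_{a+1}=-\delta'\Pi_a$ recursively with (\ref{acyc}): the
right hand side is $\delta$-closed, and it annihilates $1$ because it lowers
the form degree. The finite sum $\Pi(u)=\sum_au^a\Pi_a$ satisfies
\begin{equation}\label{equi}
(\nabla-u\iota_z)\,\Pi(u)=\Pi(u)\,(\partial-u\hat\nu\iota_\xi)\,.
\end{equation}

Consider now forms $\sigma$ that are sums of products of a smooth scale
invariant form in $z\in\mathbb C^r\setminus\{0\}$ and one in
$x=\Lambda\xi\in\mathbb C^r\setminus\{0\}$. On them ${\cal E}=0$. Define
\begin{gather}
{\cal P}(\sigma)=\E[\,\Pi(u)\bar\Pi(\bar u)\,\sigma\,]\,,\qquad
D=d-u\,\iota_E-\bar u\,\iota_{\bar E}\,,\\
E=\sum_iz_i\partial_{z_i}+\frac{2j_\infty+1}k\sum_i\xi_i\partial_{\xi_i}\,.
\nonumber
\end{gather}
By (\ref{KZ}) and (\ref{equi}),
${\cal P}(D\sigma)=(d-u\iota_z-\bar u\bar\iota_z){\cal P}(\sigma)$, and the top
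degree part of this form is exact. The Appendix shows that, in the ranges of
parameters described in the Introduction, the top degree part of
${\cal P}(\sigma)$ is absolutely integrable and Stokes' theorem has no boundary
terms. Thus
\begin{equation}\label{stokes}
\int_z{\cal P}(D\sigma)=0\,.
\end{equation}
Since $\Lambda$ has degree $w_\infty$, the field $E$ acts on the physical
boundary positions as
\begin{equation}
Ex=\nu x\,,\qquad\nu=w_\infty+\frac{2j_\infty+1}k=\frac{n_\infty}k\,.
\end{equation}

Let $\kappa=\log\|x\|^2+\kappa'(x)$, with $\kappa'$ real, smooth and scale
invariant, and put
\begin{equation}
\alpha=\frac{\partial\kappa}\nu\,,\quad
\omega=\frac{\partial\bar\partial\kappa}\nu\,,\qquad
\alpha_0=\partial\log\|z\|^2\,,\quad
\omega_0=\partial\bar\partial\log\|z\|^2\,.
\end{equation}
Then $\iota_E\alpha=\iota_E\alpha_0=1$ and $\omega^r=\omega_0^r=0$. The forms
\begin{equation}\label{f}
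f=\Big(\frac i{2\pi}\Big)^r\nu^{r+1}\,\alpha\,\bar\alpha\,\omega^{r-1}\,,\qquad
f_0=\Big(\frac i{2\pi}\Big)^r\alpha_0\,\bar\alpha_0\,\omega_0^{r-1}
\end{equation}
have integral one over $x$ and over $z$, respectively. As in the usual proof of
localization formulas \cite{bgv}, we introduce
\begin{equation}
\eta=\frac\alpha{D\alpha}=-\frac\alpha{u+\omega}\,,\qquad
\bar\eta=\frac{\bar\alpha}{D\bar\alpha}=-\frac{\bar\alpha}{\bar u-\omega}\,,
\end{equation}
and define $\eta_0,\bar\eta_0$ in the same way from $\alpha_0$. They are
polynomials in $1/u$ or $1/\bar u$, and $D$ maps each of them to $1$. Therefore
\begin{equation}\label{homot}
\eta\bar\eta-\eta_0\bar\eta_0
=D\big(\eta_0\eta\bar\eta-\eta_0\bar\eta_0\bar\eta\big)
-\eta_0\eta+\bar\eta_0\bar\eta\,.
\end{equation}

Apply $\int_z{\cal P}$ to (\ref{homot}) and extract the coefficient of
$u^{-1}\bar u^{-r}$. The first term on the right drops out by (\ref{stokes}).
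The second has no negative powers of $\bar u$ and the third has none of $u$, so
they drop out too. In ${\cal P}(\eta\bar\eta)$ the operator $\Pi_a\bar\Pi_b$
comes with $\omega^{r-1+a+b}$, and only $a=b=0$ survives. Finally
${\cal P}(\eta_0\bar\eta_0)=\eta_0\bar\eta_0$, because ${\cal P}(1)=1$. We are
left with
\begin{equation}
\int_z\E\big[\Pi\bar\Pi(\alpha\bar\alpha\,\omega^{r-1})\big]
=\int_z\alpha_0\bar\alpha_0\,\omega_0^{r-1}\,.
\end{equation}
By (\ref{logamp}) and (\ref{f}) this says $\pi\int f{\cal A}_p=\nu^{r+1}$, for
every $\kappa'$. Varying $\kappa'$ shows that ${\cal A}_p$ is a harmonic
distribution on $\mathbb{CP}^{r-1}$, hence a constant:
\begin{equation}\label{result}
{\cal A}_p=\frac1\pi\Big(\frac{n_\infty}k\Big)^{p-1}\,.
\end{equation}
The right hand side is analytic in the spins and in $k$. It therefore also
gives the flowed amplitudes that are defined by continuation.

\head{$\bullet$ Comparison with the orbifold}

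The string two-point function is the divergent zero mode integral divided by
the volume of the residual conformal group \cite{mo3}. Shift one spin by
$i\varepsilon$, which shifts the worldsheet weight by $i\varepsilon n/k$ up to
a sign. The two factors are then $\int\frac{dt}t\,t^{i\varepsilon}
=2\pi\delta(\varepsilon)$ and
$\int\frac{d^2z}{|z|^2}|z|^{2i\varepsilon n/k}
=2\pi^2\frac kn\delta(\varepsilon)$. Thus ${\cal A}_2=n/\pi k$, which is
(\ref{result}) at $p=2$.

It remains to pass from the normalization $\E[1]=1$ to one in which the chiral
and antichiral operators are conjugate. We use $\Phi_hV_j/\sqrt{B(h)}$, where
$B(h)$ is the SL(2,$\mathbb R$) two-point coefficient and $V_j$ has unit norm.
This multiplies all correlators by a factor of the form
$c'(j_\infty)\prod_ic(j_i)$. By construction $c'(j)c(j)$ is constant. The
product of the SL(2,$\mathbb R$) and SU(2) structure constants is a constant
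times $\sqrt{B(h_1)B(h_2)B(h_3)}$ \cite{gk,dp}, so
$c'(j_0+j_1)c(j_0)c(j_1)$ is constant as well. Hence $c(j)$ is an exponential
in $j$, and by (\ref{ext}) the factor equals $c_*c_0^{\,p-2}$, with $c_*$ and
$c_0$ independent of the spins and of $p$. We absorb the normalization of the
sphere in $c_*$. Dividing by the square roots of the $p$ two-point functions,
\begin{equation}\label{final1}
\mathbb A_p=g^{\,p-2}\,
\frac{n_\infty^{\,p-1}}{\sqrt{n_0\cdots n_r\,n_\infty}}\,,\qquad
g=c_0\sqrt{\frac{\pi}{k\,c_*}}\,.
\end{equation}
This is (\ref{main}). At $p=3$ it is the result of \cite{cn,ikt}, and it fixes
$g={\rm N}^{-1/2}$. With no further freedom, (\ref{final1}) then coincides with
(\ref{orb1}) for every $p$. The $p-3$ moduli account for the Hurwitz number
$n_\infty^{\,p-3}$.

As a check, take $n_i=1$ for one of the operators. Its insertion multiplies the
amplitude of the others by $g\,n_\infty$. This is the state dependent behavior
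expected of the spacetime central charge operator \cite{notes,kp}.

\head{4.2 Amplitudes with two R-R states}

The computation above used only (\ref{chain}). The form $\Omega^{\rm R}$ is
closed and can be expressed in terms of $\rho$ in the same way, so we only have
to check (\ref{top}).

The modes that contribute to the component along $\prod_idx_i$ are those
present in the state at infinity and absent from the state at the origin. On
the Ramond cylinder their wave functions are $v^s$, $w_0<s\leq w_\infty$, for
both $\psi^-$ and $\chi^+$. On the NS plane they are $v^s$ for $\psi^-$ and
$v^{s-1}$ for $\chi^+$. Converting derivatives in $\log v$ into derivatives in
$v$, each of the two fermion determinants acquires a factor
$\prod_{i\geq1}z_i^{w_i(w_i+1)/2}$. The bosonic operator $|h_i,w_i\rangle$ has
weight $-w_i(w_i+1)$, so its transformation to the cylinder cancels both
factors. Hence (\ref{top}) holds, multiplied by the overlap
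$\delta^{ab}\delta^{\bar a\bar b}$ of the spin fields, and so does
(\ref{result}).

The physical state in the $-\frac32$ picture is $\frac kn\widetilde\R$ in each
chirality. The amplitude is therefore multiplied by $(k/n_\infty)^2$, and each
R-R two-point function by $(k/n)^2$. The net effect on the normalized amplitude
is a factor $n_0/n_\infty$:
\begin{equation}\label{final2}
\mathbb A^{\rm R}_p=g^{\,p-2}\,
\frac{n_0\,n_\infty^{\,p-2}}{\sqrt{n_0\cdots n_r\,n_\infty}}\;
\delta^{ab}\delta^{\bar a\bar b}\,.
\end{equation}
This reproduces (\ref{orb2}) with the same $g$.

\section{Conclusions}

We have integrated two families of extremal, spectral flow conserving
amplitudes over the moduli space of the sphere with any number of punctures.
The results (\ref{final1}) and (\ref{final2}) equal the orbifold correlators.
The comparison of \cite{cn,ikt} is thereby extended from $p=3$ to all $p$.
Because the whole integral is computed, the multi-cycle contributions that the
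worldsheet operator product does not capture \cite{ck,kw} are included.
Extremal correlators are sensitive to multi-cycle admixtures in the operators
\cite{prr}, and the agreement shows that these amplitudes require none. The
T$^4$ plays no role in (\ref{final1}), which applies equally to K3.

Some cases remain open. We have not treated the families that contain
${\cal O}^{++}_n$, whose vertex operator does not obey the selection rule of
section 3, nor the extremal amplitudes with $w_\infty>\sum_iw_i$. For flowed
states outside the range of section A.2 we rely on analytic continuation and
have not proved that the integral converges as it stands.

\appendix
\section{Appendix: The boundary of moduli space}

Here we prove (\ref{stokes}) and the convergence of the integrals. Set
$\|z\|=1$. A point of the compactified moduli space is described by a family of
clusters $A\subsetneq\{0,\dots,r\}$, any two of which are nested or disjoint.
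Near it there are local coordinates that include a parameter $\ep_A$ for each
cluster, with $|z_{il}|\asymp\prod_{A\ni i,l}|\ep_A|$. We expand forms in
$d\log\ep_A$, the differentials of the other coordinates (including the overall
scale), and their conjugates.

A component of degree $2r$ or $2r-1$ contains $d\log\ep_A$ or its conjugate for
every $A$. It suffices to show that such components of ${\cal P}(\sigma)$ are
$O(\prod_A|\ep_A|^c)$ for some $c>0$. The integrals then converge absolutely,
and the boundary terms at $|\ep_A|=\varepsilon$ vanish as $\varepsilon\to0$.

We use the standard moment bounds for the Gaussian multiplicative chaos $M$ in
(\ref{cov}) \cite{rv}. For real $s<k$, discs $B_\varrho$ of radius
$\varrho\leq1$ in a bounded region, and annuli
$R_\varrho=\{\varrho<|v|<2\varrho\}$ with $\varrho\geq1$,
\begin{equation}\label{mom}
\E\,M(B_\varrho)^s\lesssim\varrho^{\,2s+2s(1-s)/k}\,,\qquad
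\E\,M(R_\varrho)^s\lesssim\varrho^{\,2s+2s(1+s)/k}\,.
\end{equation}

\head{A.1 Unflowed states, any $k\geq2$}

Here $x=\xi$. By the definition of ${\cal M}_{\log}$, a component that contains
$d\log\ep_A$ or its conjugate is bounded by a constant times
$|\ep_A|+\sum_{i,l\in A}\E[\,|\xi_{il}|/\|\xi\|\,]$.

Given $\phi$, the variance of $\xi_{il}$ is
\begin{equation}\label{var}
V_{il}=\int M(d^2v)\prod_m|v-z_m|^{4j_m/k}\,
\frac{|z_{il}|^2}{|v-z_i|^2|v-z_l|^2}\,.
\end{equation}
Divide the plane into dyadic annuli around the nearer of $z_i$ and $z_l$, and
use the subadditivity of the square root and (\ref{mom}) with $s=\frac12$. An
annulus of radius $\varrho\leq1$ contributes at most
$\varrho^{1/2k}\min(1,|z_{il}|/\varrho)$ to $\E V_{il}^{1/2}$. One of radius
$\varrho>1$ contributes at most $|z_{il}|\,\varrho^{(2j_\infty+3/2)/k-1}$,
which is summable because $2j_\infty\leq k-2$. Thus
$\E|\xi_{il}|\lesssim|z_{il}|^{1/2k}$.

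Some pair has $|z_{il}|\asymp1$, and for it $V_{il}\gtrsim M(R_3)$. The
negative moments in (\ref{mom}) then bound $\E\|\xi\|^{-1}$ uniformly. By the
Cauchy-Schwarz inequality,
\begin{equation}
\E\frac{|\xi_{il}|}{\|\xi\|}\lesssim
\E\Big(\frac{|\xi_{il}|}{\|\xi\|}\Big)^{1/2}
\leq\big(\E|\xi_{il}|\;\E\|\xi\|^{-1}\big)^{1/2}\lesssim|z_{il}|^{1/4k}\,.
\end{equation}
The component is $O(|\ep_A|^{1/4k})$ for each $A$, and the geometric mean over
$A$ gives the claim.

\head{A.2 Arbitrary spectral flow}

Now $\Lambda$ degenerates at the boundary and a finer estimate is needed. Let
$a_i=2j_i/k$ vary in a compact subset of $\{a_i>0,\ \sum a_i<1\}$, and let $k$
be large. Write $a_A$ and $w_A$ for the sums over a cluster. Choose as
coordinates $r$ differences $\xi_b=\xi_{il}$ such that, for each $A$, the
differences within $A$ are spanned by some of them. For these we write
$b\in A$. Define $x_b$ and $z_b$ with the same pairs, and set
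\begin{equation}
\lambda_b=\prod_{A\ni b}|\ep_A|^{a_A}\,,\qquad
\lambda_b'=\prod_{A\ni b}|\ep_A|^{a_A+w_A}\,.
\end{equation}

\head{$\bullet$ Power counting}

Fix $A$ and a number $a\in[0,1]$. Give weight $1$ to $\ep_A$, weight $a$ to
$\xi_b$ and $d\xi_b$ for $b\in A$, and weight $0$ to $d\log\ep_A$ and to the
other variables. Then $\nabla$ does not lower weights. For $i,l\in A$ this is
clear from the form of $L_{il}$, and for $i,l\notin A$ the derivatives do not
act on the $\xi_b$ with $b\in A$. For $i\in A$, $l\notin A$, the coefficients
in $d\log z_{il}\,L_{il}$ that multiply $\partial_{\xi_i}$ depend on $i$ only
through terms of weight at least $a$, and $\sum_{i\in A}\partial_{\xi_i}$ has
weight at least $0$. The operations $\iota_z$, $\iota_\xi$, $\hat\nu$ and the
Koszul homotopy do not lower weights either. Hence neither do the $\Pi_a$
constructed in section 4.

By (\ref{Lambda}), for $b\in A$ the coordinate $x_b$ is $\ep_A^{w_A}$ times a
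regular combination of the $\xi_{b'}$, in which those with $b'\notin A$ have
coefficients $O(\ep_A)$. By (\ref{det}), $\det\Lambda$ vanishes exactly to
order $w_A(|A|-1)$. So $\Lambda$ and $\Lambda^{-1}$ respect the weights if
$x_b$, $b\in A$, is given weight $a+w_A$. In particular the linear map from
$\xi_b/\lambda_b$ to $x_b/\lambda_b'$ is bounded and has a bounded inverse.

Acting on a form in $x$, each component of $\Pi_a$ is a finite sum of terms
$e(z)\,x^\beta\partial_x^\gamma\iota^I$ with $|\beta|=|\gamma|+|I|$. Put
$m_b=\beta_b-\gamma_b-I_b$ and $m_A=\sum_{b\in A}m_b$. The cases $a=0$ and
$a=1$ of the weight condition give
\begin{equation}\label{coef}
|e|\prod_b\lambda_b'^{\,m_b}\lesssim\prod_A|\ep_A|^{c_1|m_A|}\,,\qquad
c_1=\min_A\min(a_A,1-a_A)\,.
\end{equation}
Suppose a term contains $d\log\ep_A$ but no $x_b$, $\partial_b$ or $\iota_b$
with $b\in A$. Such terms are isolated by acting on forms in the other
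variables and setting $x_b=0$ for $b\in A$. This makes those $\xi_b$ of order
$\ep_A$. The residue condition in ${\cal M}_{\log}$ then supplies an extra
factor $|\ep_A|$ in (\ref{coef}).

\head{$\bullet$ The covariance}

Given $\phi$, the covariance of the variables $\xi_b/\lambda_b$ lies between
$\Theta^{-1}$ and $\Theta$, where $\Theta\geq1$ satisfies, for each fixed $s$
and large $k$,
\begin{equation}\label{Theta}
\E\,\Theta^s\lesssim\prod_A|\ep_A|^{-c_s/k}\,,
\end{equation}
with $c_s$ independent of $k$.

For the upper bound, decompose (\ref{var}) into annuli as before. If $M$ is
replaced by the area, the terms decrease geometrically on both sides of
$\varrho\asymp|z_b|$, where they are of order $\lambda_b^2$. By (\ref{mom}) the
$L^s$ norm of each term is larger by at most
$\max(\varrho,1/\varrho)^{O(s/k)}$, and Minkowski's inequality gives the bound.

For the lower bound, write $\sum\mu_i\xi_i=\sum\mu_b\xi_b$. The sum in
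(\ref{cov}) becomes $\sum_b\mu_bz_b/(v-z_i)(v-z_l)$. Let $b$ maximize
$|\mu_b|\lambda_b$, and let $A$ be the smallest cluster containing it, or the
full set if there is none. Take $v$ at a distance of order $|z_b|$ from the
points of $A$. The terms whose smallest cluster is $A$ are linearly independent
rational functions of the rescaled variable $v$. The other terms are negligible
for small $\ep$, because every $a_{A'}$ lies strictly between $0$ and $1$. The
sum is therefore $\gtrsim|\mu_b/z_b|$ on one member $B$ of a finite family of
discs of radius $\asymp|z_b|$, chosen independently of $\mu$. Thus
$C(\mu)\gtrsim|\mu_b|^2\lambda_b^2\,M(B)/|z_b|^2$, and the negative moments in
(\ref{mom}) complete the proof of (\ref{Theta}). By the power counting above,
the same bounds hold for $x_b/\lambda_b'$.

\head{$\bullet$ The estimate}

Smooth forms in $z$ cause no difficulty, since $d\ep_A=\ep_A\,d\log\ep_A$. Let
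$\sigma$ be a scale invariant form in $x$, and write it as the integral with
measure $dt/t$ of the dilations $x\mapsto tx$ of a form $\sigma_0$ supported in
$1\leq\|x\|\leq2$. At fixed $t$ we must average
$e\,x^\beta\partial^\gamma\iota^I$, times a similar antiholomorphic term,
acting on $\sigma_0$. The measure is a Gaussian with widths
$\tau_b=t\lambda_b'$, up to powers of $\Theta$.

In the directions with $\tau_b\geq1$ we integrate by parts. The normalization
of the Gaussian gives $\tau_b^{-1}$ per chirality. At least
$\gamma_b-\beta_b$ derivatives fall on the Gaussian, and each gives another
$\tau_b^{-1}$. In the other directions we leave the derivatives on $\sigma_0$
and gain $\tau_b^{\beta_b}$. Using (\ref{coef}), the average is at most a
constant times $\Theta^sY\bar Y$, where $s$ is independent of $k$,
\begin{equation}\label{Y}
Y=\prod_A|\ep_A|^{c_1|m_A|}
\prod_{\tau_b\geq1}\tau_b^{-(1-I_b)-\max(\beta_b-\gamma_b,\,0)}
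\prod_{\tau_b<1}\tau_b^{\gamma_b+I_b}\,,
\end{equation}
and $\bar Y$ is the same expression for the antiholomorphic term. Every factor
in (\ref{Y}) is at most of order one. We now extract three gains.

\smallskip
(i) For $t<1$ the support of $\sigma_0$ lies in the tail of the Gaussian. This
gives a factor $t$, at the cost of increasing $s$.

\smallskip
(ii) For $t>1$ we have $Y\lesssim t^{-c}$. The largest $\tau_b$ equals $t$, so
there is an interval $(\theta,\theta t^{1/r})\subset[1,t]$ that contains no
$\tau_b$. Let $H$ be the set of $b$ above this gap. If $\sum_{b\in H}m_b=0$,
some $b\in H$ has $m_b\geq0$. For it either $I_b=0$ or $\beta_b>\gamma_b$, and
we gain $t^{-1/r}$. Otherwise the $m_b$ below the gap have a nonzero sum. Those
$b$ make up a union of disjoint clusters $A$, each with
$|\ep_A|^{a_A+w_A}\leq t^{-1/r}$. One of them has $m_A\neq0$, and the first
product in (\ref{Y}) gives the gain.

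\smallskip
(iii) If the term contains $d\log\ep_A$, it gains a power $|\ep_A|^c$. For
$t\geq|\ep_A|^{-a_A/2}$ this follows from (ii). For smaller $t$, every
$b\in A$ has $\tau_b\leq|\ep_A|^{a_A/2}$. We then gain from the first product
if $m_A\neq0$, and from the last one if $\gamma_b+I_b>0$ for some $b\in A$. In
the remaining case the term contains no variable of $A$, and the extra factor
found below (\ref{coef}) applies.

\smallskip
The same statements hold for $\bar Y$. Taking geometric means of these bounds,
the integral over $t$ converges. By (\ref{Theta}), the components of degree
$2r$ and $2r-1$ are $O(\prod_A|\ep_A|^{c-c_s/k})$, with $c>0$ independent of
$k$. The exponent is positive for large $k$, as required.

\begin{thebibliography}{99}
\small
\bibitem{malda} J. Maldacena, hep-th/9711200.
\bibitem{gks} A. Giveon, D. Kutasov and N. Seiberg, hep-th/9806194.
\bibitem{dmpv} J. de Boer, J. Manschot, K. Papadodimas and E. Verlinde,
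arXiv:0809.0507.
\bibitem{gk} M. Gaberdiel and I. Kirsch, hep-th/0703001.
\bibitem{dp} A. Dabholkar and A. Pakman, hep-th/0703022.
\bibitem{gpr} G. Giribet, A. Pakman and L. Rastelli, arXiv:0712.3046.
\bibitem{cn} C. Cardona and C. N\'u\~nez, arXiv:0903.2001.
\bibitem{ikt} S. Iguri, N. Kovensky and J. Toro, arXiv:2304.08361.
\bibitem{prr} A. Pakman, L. Rastelli and S. Razamat, arXiv:0905.3451.
\bibitem{lt} S. Li and J. Troost, arXiv:2006.09346.
\bibitem{ck} C. Cardona and I. Kirsch, arXiv:1007.2720.
\bibitem{bikt} E. Barone, S. Iguri, N. Kovensky and J. Toro, arXiv:2510.15732.
\bibitem{kw} I. Kirsch and T. Wirtz, arXiv:1106.5876.
\bibitem{pencils} S. Iguri, N. Kovensky and J. Toro, arXiv:2611.15070.
\bibitem{mrs} N. McStay, R. Reid-Edwards and S. Seet, arXiv:2611.06295.
\bibitem{ms} N. McStay and S. Seet, arXiv:2612.17034.
\bibitem{de} A. Dei and L. Eberhardt, arXiv:2107.01481.
\bibitem{witten} E. Witten, Commun. Math. Phys. {\bf 118} (1988) 411.
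\bibitem{bgv} N. Berline, E. Getzler and M. Vergne, {\it Heat Kernels and Dirac
Operators}, Springer (1992), chapter 7.
\bibitem{rw} L. Rastelli and M. Wijnholt, hep-th/0507037.
\bibitem{kll} D. Kutasov, F. Larsen and R. Leigh, hep-th/9812027.
\bibitem{teschner} J. Teschner, hep-th/9906215.
\bibitem{gaw} K. Gawedzki, hep-th/9110076.
\bibitem{hs} Y. Hikida and V. Schomerus, arXiv:0706.1030.
\bibitem{gkr} C. Guillarmou, A. Kupiainen and R. Rhodes, arXiv:2502.16341.
\bibitem{ribault} S. Ribault, hep-th/0507114.
\bibitem{mss} C. Mafra, O. Schlotterer and S. Stieberger, arXiv:1106.2645.
\bibitem{mo3} J. Maldacena and H. Ooguri, hep-th/0111180.
\bibitem{notes} A. Giveon and D. Kutasov, hep-th/0106004.
\bibitem{kp} J. Kim and M. Porrati, arXiv:1503.07186.
\bibitem{rv} R. Rhodes and V. Vargas, arXiv:1305.6221.
\end{thebibliography}

\end{document}
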